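\documentclass[a4paper]{article}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of uniqueness in inverse acoustic scattering with phaseless near-field data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the theorem of Zhang, Sun, Guo and Liu that the moduli of the near-fields of point sources and their superpositions, measured on an admissible surface at one frequency, determine an obstacle with its boundary condition, or a refractive index. We give a short linear proof, which introduces no phase functions and has no complex conjugate case to exclude. It shows that the interference term of the two sources alone determines the scatterer. The same argument proves the companion theorem for locally rough surfaces.
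\end{abstract}

%=============================================================
\section{Introduction}

In inverse scattering one probes an unknown object with waves and tries to identify it from its response. When amplitude and phase are both recorded, it is classical that data at one frequency determine an obstacle or an inhomogeneous medium \cite{CK13}. Many detectors record only the intensity, and one would like to know which phaseless measurements still suffice.

For a single incident plane wave, translating the scatterer does not change the modulus of the far-field pattern. Zhang and Zhang \cite{ZZ17} removed this invariance by superposing two plane waves. Uniqueness theorems for phaseless far-field data followed, using two plane waves \cite{XZZ18}, a reference ball \cite{ZG18}, or two point sources \cite{SZG18}.

For near-field data, Zhang, Sun, Guo and Liu \cite{ZSGL19} proved uniqueness with one fixed source, a second source moving on a piece of an analytic surface, and receivers on another such piece. Their proof writes the fields in polar form on sets where they do not vanish and arrives at an equality of two cosines. This leaves two cases: up to a unimodular factor, the fields of the two scatterers are either equal or complex conjugate. Each case requires an analytic continuation and an analysis of the singularity at the source, and the second is then ruled out by far-field asymptotics. The same two cases occur in the proofs of Xu, Zhang and Zhang \cite{XZZ20} for data on two spheres, and of Xu \cite{Xu23} for incident plane waves. Recently Wang and Liao \cite{WL26} obtained uniqueness and stability without superposition. They treat real $H^2$ potentials, with sources and receivers on one analytic surface enclosing the potential, so their result does not contain that of \cite{ZSGL19}.

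In this work we prove the theorems of \cite{ZSGL19} without separating cases. We fix the receiver and regard the interference term as a function of the moving source. By reciprocity it is the real part of a radiating solution of the Helmholtz equation, and so it is itself a solution. It can therefore be continued directly from the surface to infinity, where the radiation condition determines the missing imaginary part.

The tools are known. That a radiating solution is determined by its imaginary part on an admissible surface is a theorem of Novikov \cite[Theorem 4]{Nov25}, obtained for passive imaging by means of the Atkinson--Wilcox expansion; the planar version is in \cite{NN24}. Lemmas \ref{lem:cont} and \ref{lem:real} together amount to this statement, and we prove them in a few lines from Rellich's lemma. The continuation argument of Lemma \ref{lem:cont}, the use of reciprocity and the comparison of singularities all appear in \cite{ZSGL19}. The smoothness of the imaginary part of a point source and the conflict between conjugation and the radiation condition are used in \cite{XZZ20}. Our contribution is to apply these tools to the interference term itself, which makes the analysis of phases unnecessary. For bounded scatterers we finish, as \cite{ZSGL19} does, with the classical uniqueness theorems for data with phase.

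Section \ref{sec:bounded} proves the main theorem, on obstacles and media. Section \ref{sec:half} treats locally perturbed half-planes.

%=============================================================
\section{Uniqueness for bounded scatterers}\label{sec:bounded}

\subsection{Problem setting}

Fix a wavenumber $k>0$. By a \emph{solution} we mean a solution of $\Delta w+k^2w=0$ in an open subset of $\R^m$, $m=2,3$. Solutions are real-analytic, and their real and imaginary parts are again solutions. A solution is \emph{radiating} if
\begin{equation}\label{eq:rad}
\lim_{r=|x|\to\infty} r^{(m-1)/2}\Big(\frac{\partial w}{\partial r}-\ii kw\Big)=0
\end{equation}
uniformly in all directions.

Let $D\subset\R^3$ be a bounded domain with $C^2$ boundary, outward normal $\nu$ and connected exterior. An incident field $u^i$ produces a total field $u=u^i+u^s$, where $u^s$ is a radiating solution in $\R^3\setminus\overline D$. If $D$ is an \emph{obstacle}, then $\mathscr Bu=0$ on $\partial D$, where
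\[
\mathscr Bu=u\qquad\text{or}\qquad \mathscr Bu=\frac{\partial u}{\partial\nu}+\ii k\lambda u\quad(\lambda\in\R).
\]
If $D$ is a \emph{medium}, then $\Delta u+k^2nu=0$ in $\R^3$. Here $n$ is piecewise continuous, $\re n>0$, $\im n\ge0$, and $n=1$ outside $D$. As in \cite{ZSGL19}, the direct problem is taken to be well posed. This is classical for media, for sound-soft obstacles and for $\lambda\geq0$.

For the plane wave $\ee^{\ii kx\cdot d}$, $d\in\mathbb S^2$, we write $u^s(x,d)$ for the scattered field and
\[
u^\infty(\hat x,d)=\lim_{r\to\infty}r\ee^{-\ii kr}u^s(r\hat x,d),\qquad \hat x\in\mathbb S^2,
\]
for its far-field pattern. For the point source
\[
\Phi(x,z)=\frac{\ee^{\ii k|x-z|}}{4\pi|x-z|},\qquad z\in\R^3\setminus\overline D,
\]
we write $v^s(x,z)$ for the scattered field, $v^{s,\infty}(\hat x,z)$ for its far-field pattern, and $v=\Phi+v^s$ for the total field.

\begin{definition}[Admissible surface \cite{ZSGL19}]\label{def:adm}
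Let $\Omega$ be a bounded simply connected domain outside $D$ whose boundary is an analytic surface homeomorphic to $\mathbb S^2$. Suppose that the Dirichlet problem for $\Delta+k^2$ in $\Omega$ with zero data has only the zero solution. Then every nonempty relatively open subset of $\partial\Omega$ is called admissible with respect to $\Omega$.
\end{definition}

\begin{problem}\label{prob:bounded}
Let $\Gamma$ and $\Sigma$ be admissible with respect to domains $\Omega$ and $G$ with disjoint closures, and fix $z_0\notin\overline D\cup\Gamma\cup\Sigma$. Recover $(D,\mathscr B)$, or $n$, from
\[
|v(x,z_0)|,\qquad |v(x,z)|,\qquad |v(x,z_0)+v(x,z)|,\qquad (x,z)\in\Sigma\times\Gamma .
\]
\end{problem}

When two scatterers $D_1,D_2$ are compared, their fields carry the index $j=1,2$, and $E$ denotes the unbounded component of $\R^3\setminus(\overline{D_1}\cup\overline{D_2})$. The measurements are understood to be made from outside, that is, $\overline\Omega\cup\overline G\subset E$. This convention is implicit in \cite{ZSGL19}, where solutions are continued along $\partial\Omega$ and $\partial G$, and from $\Omega$ to $\Sigma$ and to infinity. We do not require $z_0\in E$, and $z_0$ may lie in $\Omega$ or in $G$.

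We use three classical facts, none of which concerns phaseless data.

\begin{itemize}
\item[(F1)] \emph{Rellich's lemma} \cite[Lemma 2.12 and Section 3.4]{CK13}. A solution $w$ in the exterior of a ball in $\R^m$ vanishes if $\int_{|x|=r}|w|^2\,\mathrm ds\to0$ as $r\to\infty$.

\item[(F2)] \emph{Reciprocity} (\cite[Theorems 3.16 and 3.17]{CK13}, \cite[Chapter 2]{Pot01}). For $x,z\notin\overline D$ and $d\in\mathbb S^2$,
\[
v^s(x,z)=v^s(z,x),\qquad u^s(z,d)=4\pi v^{s,\infty}(-d,z).
\]

\item[(F3)] \emph{Uniqueness with phase} \cite[Theorems 5.6 and 10.5]{CK13}. If $u_1^\infty=u_2^\infty$ on $\mathbb S^2\times\mathbb S^2$, then $D_1=D_2$ and $\mathscr B_1=\mathscr B_2$ for two obstacles, and $n_1=n_2$ for two media.
\end{itemize}

\subsection{Uniqueness result}

The following two lemmas hold for $m=3$ and, with curves in place of surfaces, for $m=2$.

\begin{lemma}\label{lem:cont}
Let $\Gamma$ be admissible with respect to $\Omega$, and let $U\supset\overline\Omega$ be open and connected. A solution in $U$ that vanishes on $\Gamma$ vanishes in $U$.
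\end{lemma}

\begin{proof}
By analyticity it vanishes on the connected analytic surface $\partial\Omega$. It then vanishes in $\Omega$ by uniqueness for the Dirichlet problem, and in $U$ by analyticity.
\end{proof}

\begin{lemma}\label{lem:real}
Let $U\subset\R^m$ be open and connected, with bounded complement. A radiating solution $w$ in $U$ with $\re w\equiv0$ or $\im w\equiv0$ vanishes in $U$.
\end{lemma}

\begin{proof}
Multiplying by $\ii$ if necessary, we may assume that $w$ is real. The imaginary part of \eqref{eq:rad} then says that $r^{(m-1)/2}w\to0$ uniformly. By (F1) and analyticity, $w=0$ in $U$.
\end{proof}

We can now prove that Problem \ref{prob:bounded} has at most one solution.

\begin{theorem}[{\cite[Theorem 2.1]{ZSGL19}}]\label{thm:bounded}
Let $\Gamma$ and $\Sigma$ be admissible with respect to $\Omega$ and $G$, where $\overline\Omega\cap\overline G=\emptyset$, and let $z_0\notin\overline{D_1}\cup\overline{D_2}\cup\Gamma\cup\Sigma$. Suppose that for all $(x,z)\in\Sigma\times\Gamma$,
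\begin{equation}\label{eq:data}
\begin{gathered}
|v_1(x,z_0)|=|v_2(x,z_0)|,\qquad |v_1(x,z)|=|v_2(x,z)|,\\
|v_1(x,z_0)+v_1(x,z)|=|v_2(x,z_0)+v_2(x,z)|.
\end{gathered}
\end{equation}

\noindent (i) If both scatterers are obstacles, then $D_1=D_2$ and $\mathscr B_1=\mathscr B_2$.

\noindent (ii) If both scatterers are media, then $n_1=n_2$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Expanding the squares in \eqref{eq:data} gives
\begin{equation}\label{eq:cross}
\re\big\{\overline{v_1(x,z_0)}\,v_1(x,z)\big\}=\re\big\{\overline{v_2(x,z_0)}\,v_2(x,z)\big\},\qquad (x,z)\in\Sigma\times\Gamma.
\end{equation}
Fix $x\in\Sigma$ and put $a_j=\overline{v_j(x,z_0)}$. The function
\[
w=a_1v_1(\cdot,x)-a_2v_2(\cdot,x)=(a_1-a_2)\Phi(\cdot,x)+a_1v_1^s(\cdot,x)-a_2v_2^s(\cdot,x)
\]
is a radiating solution in the connected set $E\setminus\{x\}\supset\overline\Omega$. By \eqref{eq:cross} and reciprocity, the solution $\re w$ vanishes on $\Gamma$. Hence $\re w\equiv0$ by Lemma \ref{lem:cont}, and $w\equiv0$ by Lemma \ref{lem:real}. Near $x$ the scattered fields are bounded and $\Phi(\cdot,x)$ is not, so $a_1=a_2$. Therefore
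\begin{equation}\label{eq:partial}
v_1^s(\cdot,x)=v_2^s(\cdot,x)\ \text{ in }E\qquad\text{for all }x\in\Sigma_0:=\{y\in\Sigma:\ v_1(y,z_0)\ne0\}.
\end{equation}

\emph{Step 2.} The relatively open set $\Sigma_0$ is not empty. Indeed, $\im\Phi(y,z_0)=\sin(k|y-z_0|)/(4\pi|y-z_0|)$ is smooth at $y=z_0$, so $\im v_1(\cdot,z_0)$ is a solution in all of $\R^3\setminus\overline{D_1}$. If it vanished on $\Sigma$, it would vanish identically by Lemma \ref{lem:cont}. Lemma \ref{lem:real} would then give $v_1(\cdot,z_0)=0$ in $\R^3\setminus(\overline{D_1}\cup\{z_0\})$, although this field is unbounded near $z_0$.

\emph{Step 3.} For $z\in E$, the solution $v_1^s(\cdot,z)-v_2^s(\cdot,z)$ vanishes on the admissible surface $\Sigma_0$, by \eqref{eq:partial} and reciprocity. Lemma \ref{lem:cont} gives
\begin{equation}\label{eq:full}
v_1^s=v_2^s\qquad\text{on }E\times E.
\end{equation}

By (F2), $u_1^s(\cdot,d)=u_2^s(\cdot,d)$ in $E$ for every $d\in\mathbb S^2$. Thus $u_1^\infty=u_2^\infty$, and (F3) gives (i) and (ii).
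\end{proof}

\begin{remark}
The data enter only through \eqref{eq:cross}, so this one identity can replace the three in \eqref{eq:data}. For example, the difference of the two intensities $|v(x,z_0)\pm v(x,z)|^2$ on $\Sigma\times\Gamma$ determines the scatterer.
\end{remark}

\begin{remark}
The proof also gives the variant announced in \cite{ZSGL19} in which a plane wave of fixed direction $d_0$ replaces the source at $z_0$. One replaces $v_j(x,z_0)$ by the total field $u_j(x,d_0)$. Step 2 then follows from Lemma \ref{lem:cont} alone, because $|u_1(x,d_0)|\to1$ as $|x|\to\infty$.
\end{remark}

%=============================================================
\section{Uniqueness for locally perturbed half-planes}\label{sec:half}

\subsection{Problem statement}

Let $f\in C^2(\R)$ be real-valued with compact support. In this section $\Gamma\subset\R^2$ is the graph of $f$, $D=\{x_2>f(x_1)\}$, and $\nu$ is the unit normal pointing into $D$. Put $\Gamma_c=\Gamma\cap\{x_2=0\}$, and divide $\Gamma_p=\Gamma\setminus\Gamma_c$ into disjoint parts $\Gamma_{p,D}$ and $\Gamma_{p,I}$, either of which may be empty.

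A source at $z\in D$ has the incident field $u^i(x,z)=\frac{\ii}{4}H_0^{(1)}(k|x-z|)$. The scattered field $u^s(\cdot,z)$ is a radiating solution in $D$, and $u=u^i+u^s$ satisfies
\[
\mathscr B_cu=0\ \text{ on }\Gamma_c,\qquad \mathscr B_pu=0\ \text{ on }\Gamma_p.
\]
Here either $\mathscr B_cu=u$ on all of $\Gamma_c$ or $\mathscr B_cu=\partial_\nu u$ on all of $\Gamma_c$, and
\[
\mathscr B_pu=u\ \text{ on }\Gamma_{p,D},\qquad \mathscr B_pu=\partial_\nu u+\lambda u\ \text{ on }\Gamma_{p,I},
\]
with $\lambda\in C(\Gamma_{p,I})$ and $\im\lambda\ge0$. Call a point of $\Gamma$ \emph{regular} if it lies in the relative interior of $\Gamma_c$, $\Gamma_{p,D}$ or $\Gamma_{p,I}$. As usual for mixed problems, the remaining junction points form a nowhere dense set, and boundary conditions are compared away from them.

As in \cite[Section 3.1]{ZSGL19}, the direct problem is taken to be well posed. Thus $u^s(\cdot,z)$ lies in $H^1$ on bounded parts of $D$ and depends continuously on $z$. By interior estimates, $u^s$ and $\nabla_xu^s$ are continuous on $D\times D$.

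\begin{definition}[Admissible curve]
Admissible curves are defined as in Definition \ref{def:adm}, with $\overline\Omega\subset D$ and with $\partial\Omega$ an analytic curve homeomorphic to a circle.
\end{definition}

\begin{problem}
Let $\Lambda$ and $\Sigma$ be admissible curves, and fix $z_0\in D\setminus(\Lambda\cup\Sigma)$. Recover $\Gamma$, $\mathscr B_c$ and $\mathscr B_p$ from
\[
|u(x,z_0)|,\qquad |u(x,z)|,\qquad |u(x,z_0)+u(x,z)|,\qquad (x,z)\in\Sigma\times\Lambda .
\]
\end{problem}

\subsection{Uniqueness results}

To repeat the proof of Theorem \ref{thm:bounded} we need two standard properties of the total field.

\begin{lemma}\label{lem:half}
(a) For $z\in D$ and large $R$, the restriction of $u(\cdot,z)$ to $\{|x|>R,\ x_2>0\}$ extends to a radiating solution in $\{|x|>R\}$.

\noindent (b) $u^s(x,z)=u^s(z,x)$ for all $x,z\in D$.
\end{lemma}

\begin{proof}
(a) Let the disk $\{|x|<R\}$ contain $z$ and $\overline{\Gamma_p}$. Reflect $u(\cdot,z)$ across $x_2=0$, oddly if $\mathscr B_c$ is the Dirichlet condition and evenly if it is the Neumann condition.

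(b) Let $x\neq z$, $p=u(\cdot,x)$ and $q=u(\cdot,z)$. Apply Green's formula in $D\cap\{|y|<r\}$ for large $r$. Since $p$ and $q$ satisfy the same boundary conditions, $\Gamma$ contributes nothing, and
\[
u(x,z)-u(z,x)=\int_{|y|=r,\ y_2>0}\big\{p\,(\partial_rq-\ii kq)-q\,(\partial_rp-\ii kp)\big\}\,\mathrm ds .
\]
By (a), $p$ and $q$ are $O(r^{-1/2})$, so the integral tends to $0$ by \eqref{eq:rad}. As $u^i$ is symmetric, so is $u^s$.
\end{proof}

For two curves $\Gamma_1,\Gamma_2$, given by $f_1,f_2$, put $D_0=D_1\cap D_2$. This is the region above the graph of $\max(f_1,f_2)$, so it is connected.

\begin{theorem}[{\cite[Theorem 3.1]{ZSGL19}}]\label{thm:half}
Let $\Lambda$ and $\Sigma$ be admissible with respect to domains $\Omega$ and $G$ whose closures are disjoint and lie in $D_0$, and let $z_0\in D_0\setminus(\Lambda\cup\Sigma)$. Suppose that for all $(x,z)\in\Sigma\times\Lambda$,
\begin{gather*}
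|u_1(x,z_0)|=|u_2(x,z_0)|,\qquad |u_1(x,z)|=|u_2(x,z)|,\\
|u_1(x,z_0)+u_1(x,z)|=|u_2(x,z_0)+u_2(x,z)|.
\end{gather*}
Then $\Gamma_1=\Gamma_2$, $\mathscr B_{c,1}=\mathscr B_{c,2}$ and $\mathscr B_{p,1}=\mathscr B_{p,2}$.
\end{theorem}

\begin{proof}
The conclusion of Lemma \ref{lem:real} holds in $D_0\setminus\{y\}$ for every linear combination $w$ of $u_1(\cdot,y)$ and $u_2(\cdot,y)$, $y\in D_0$. To see this, extend the two terms separately by Lemma \ref{lem:half}(a). If $\re w$ or $\im w$ vanishes in $D_0\setminus\{y\}$, then by analyticity the same part of the extension vanishes in $\{|x|>R\}$. The extension is zero by Lemma \ref{lem:real}, and so $w\equiv0$ by analyticity.

Moreover, reciprocity holds by Lemma \ref{lem:half}(b), $u^i(\cdot,y)$ is unbounded near $y$, and $\im u^i(x,y)=\frac14J_0(k|x-y|)$ is smooth. Steps 1--3 in the proof of Theorem \ref{thm:bounded} therefore apply, with $u_j,u^i,\Lambda$ in place of $v_j,\Phi,\Gamma$, and with $D_0$ in place of both $E$ and $\R^3\setminus\overline{D_1}$. They give
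\begin{equation}\label{eq:full2}
u_1^s=u_2^s\qquad\text{on }D_0\times D_0 .
\end{equation}

What remains is the singular source argument of Isakov and of Kirsch and Kress; see \cite[Theorem 5.6]{CK13}. Suppose that $\Gamma_1\neq\Gamma_2$, say $f_1>f_2$ on an interval. Then $\Gamma_1$ has a regular point $x^*\in D_2$, and $D_0$ coincides with $D_1$ near $x^*$. Let $\mathscr B$ be the boundary operator of $\Gamma_1$ at $x^*$, acting on the first variable, and put $z_t=x^*+t\nu(x^*)\in D_0$ for small $t>0$. By \eqref{eq:full2}, $u_2(\cdot,z_t)$ extends $u_1(\cdot,z_t)$ smoothly across $\Gamma_1$ near $x^*$. The boundary condition thus holds pointwise there, and
\[
\mathscr Bu^i(x^*,z_t)=-\mathscr Bu_2^s(x^*,z_t).
\]
As $t\to0$ the right side stays bounded, because $x^*\in D_2$. The left side is unbounded for each type of boundary condition, because
\[
u^i(x^*,z_t)=\frac1{2\pi}\ln\frac1t+O(1),\qquad \partial_\nu u^i(x^*,z_t)=\frac1{2\pi t}+O(1).
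\]
Hence $\Gamma_1=\Gamma_2$.

Finally, fix $z\in D_0$. The field $u=u_1(\cdot,z)=u_2(\cdot,z)$ satisfies both sets of boundary conditions. Suppose that they differ at a point that is regular for both. On an arc around this point, either exactly one of them is the Dirichlet condition, or $(\lambda_1-\lambda_2)u=0$ with $\lambda_1\ne\lambda_2$. In both cases $u=\partial_\nu u=0$ on the arc. The extension of $u$ by zero across the arc is then a weak solution, hence analytic, and so $u=0$ in $D_0\setminus\{z\}$. This contradicts the singularity at $z$.
\end{proof}

\begin{remark}
The last two paragraphs use only well-posedness and local properties of the fields. They also lead from \eqref{eq:full} to Theorem \ref{thm:bounded}(i) without (F3), whatever the sign of $\lambda$. Indeed, if two bounded obstacles differ, then $E$ is a proper subset of one of their connected exteriors, say that of $D_2$. One takes $x^*\in\partial E\setminus\overline{D_2}\subset\partial D_1$, and the two singularities become $1/(4\pi t)$ and $1/(4\pi t^2)$.
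\end{remark}

\begin{thebibliography}{99}

\bibitem{CK13} Colton D and Kress R 2013 {\it Inverse Acoustic and Electromagnetic Scattering Theory} 3rd ed (New York: Springer)

\bibitem{NN24} Nair A and Novikov R G 2024 On reconstruction from imaginary part for radiation solutions in two dimensions {\it arXiv:2411.13575}

\bibitem{Nov25} Novikov R G 2025 A holographic global uniqueness in passive imaging {\it J. \'Ec. polytech. Math.} {\bf 12} 1069--1081

\bibitem{Pot01} Potthast R 2001 {\it Point Sources and Multipoles in Inverse Scattering Theory} (London: Chapman \& Hall)

\bibitem{SZG18} Sun F, Zhang D and Guo Y 2018 Uniqueness in phaseless inverse scattering problems with superposition of incident point sources {\it arXiv:1812.03291}

\bibitem{WL26} Wang Y and Liao D 2026 Optimal logarithmic stability and finite measurements in phaseless inverse medium scattering {\it arXiv:2612.50551}

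\bibitem{Xu23} Xu X 2023 Uniqueness in inverse scattering with phaseless near-field data generated by superpositions of two incident plane waves {\it arXiv:2307.11969}

\bibitem{XZZ18} Xu X, Zhang B and Zhang H 2018 Uniqueness in inverse scattering problems with phaseless far-field data at a fixed frequency {\it SIAM J. Appl. Math.} {\bf 78} 1737--1753

\bibitem{XZZ20} Xu X, Zhang B and Zhang H 2020 Uniqueness in inverse acoustic and electromagnetic scattering with phaseless near-field data at a fixed frequency {\it Inverse Probl. Imaging} {\bf 14} ({\it arXiv:1906.05116})

\bibitem{ZZ17} Zhang B and Zhang H 2017 Recovering scattering obstacles by multi-frequency phaseless far-field data {\it J. Comput. Phys.} {\bf 345} 58--73

\bibitem{ZG18} Zhang D and Guo Y 2018 Uniqueness results on phaseless inverse acoustic scattering with a reference ball {\it Inverse Problems} {\bf 34} 085002

\bibitem{ZSGL19} Zhang D, Sun F, Guo Y and Liu H 2019 Uniqueness in inverse acoustic scattering with phaseless near-field measurements {\it arXiv:1905.08242}

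\end{thebibliography}

\end{document}
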